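# Physical spectrum of interacting *i*-particles beyond the bubble approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two scalar fields with complex conjugate masses $M$ and $\bar M$ are known to form a physical bound state when only the chain of bubble diagrams is summed. We include the remaining diagrams, at weak coupling in $D=2,3$. We treat the scalar model with its self-energy and Bethe-Salpeter kernel complete to any given order, and its adjoint version at $N=\infty$ with no truncation. Below the energy $4\,\mathrm{Re}\,M$ the composite correlator has only a real cut with positive density and, for attractive coupling, exactly one real pole with positive residue. We compute the corrections to its mass, which in $D=3$ change the binding energy by a finite factor even as the coupling vanishes. The energy range is optimal: in $D=2,3,4$ a singularity appears at second order at the complex energy $3M+\bar M$, and no nonzero real couplings cancel it. In $D=2,3$ this excludes a global Källén-Lehmann representation, also beyond perturbation theory.

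## 1 Introduction

A confining theory has to build physical states out of fields that do not describe particles. In the Gribov-Zwanziger (GZ) framework and its refinement [1,2], the gluon propagator has complex conjugate poles, and the refined form fits lattice data well [3]. The associated modes are called $i$-particles. In the free theory, suitable products of conjugate $i$-particles have Källén-Lehmann (KL) representations [4,5].

Capri, Dudal, Guimaraes, Palhares and Sorella [6] added quartic interactions to a scalar model of such fields. Summing the bubble chain, they found a real pole with positive residue. Asorey, Krein, Pardina and Shapiro applied this mechanism to the ghosts of higher-derivative gravity [7] and obtained a KL representation for the chain in $D=4$ [8]. Oda recovered the pole in the operator formalism [9]. All these works omit self-energies and crossed-channel diagrams, which enter at the same order as the third term of the chain.

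The omitted diagrams contain intermediate states with unequal numbers of the two species. Such states are known to give complex cuts at one loop for other operators [1,4]. Kubo and Kugo argued that complex ghosts are produced in scattering [10], and Holdom proposed projecting out the unbalanced states [11]. In a fermionic model, Lemes and Tedesco related positivity at one loop to balanced cuts and found a negative four-point reflection form [12]. To our knowledge, the effect of the omitted diagrams on the correlator of [6] has not been determined.

In this paper we show that the bound state survives them, and that the whole spectrum of the correlator below the four-particle threshold is physical. We also show that the global KL representation does not survive. For the first part we adapt the strategy developed for real masses by Spencer, Zirilli, Dimock and Eckmann [13–15], which combines four-particle decay of the kernel with a rank-one description of the threshold. Here there is no positive Hilbert space to supply reality and positivity, so both must be derived.

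Section 2 defines the models and Section 3 carries out the resummation. Section 4 gives the spectrum, the bound-state mass and the complex threshold. Section 5 concludes.

## 2 The scalar theory of *i*-particles

### 2.1 The free theory

The fields $\lambda$ and $\eta$ have Euclidean propagators $G_\pm(p)=1/(p^2+M_\pm^2)$, where

$$M_\pm^2=m^2\pm i\sqrt2\,\theta^2,\qquad M_+=M=\mu+i\nu,\qquad M_-=\bar M .$$

We take $m^2\ge0$ and $\theta\neq0$, so $0<\nu\le\mu$. The frequencies $\omega_\pm(\mathbf p)=(\mathbf p^2+M_\pm^2)^{1/2}$ have a common real part, which increases from $\mu$ to infinity with $|\mathbf p|$.

We write the total momentum as $k=(iE,\mathbf 0)$, so Euclidean momenta correspond to imaginary $E$. With $\int_p=\int d^Dp/(2\pi)^D$, the bubble is [4–6]

$$\mathcal F(E)=\int_p G_+(\tfrac k2+p)\,G_-(\tfrac k2-p)=\int_{4\mu^2}^\infty\frac{\rho_D(\tau)\,d\tau}{\tau-E^2},\tag{1}$$

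where $\rho_2=[4\pi^2(\tau-4\mu^2)(\tau+4\nu^2)]^{-1/2}$ and $\rho_3=1/(8\pi\sqrt\tau)$. Explicitly,

$$\mathcal F_{D=2}=\frac{\arctan\sqrt{(E^2+4\nu^2)/(4\mu^2-E^2)}}{\pi\sqrt{(4\mu^2-E^2)(E^2+4\nu^2)}},\qquad \mathcal F_{D=3}=\frac1{8\pi E}\ln\frac{2\mu+E}{2\mu-E}.\tag{2}$$

Both diverge at $E=2\mu$. Unless stated otherwise, $D=2$ or $3$.

### 2.2 Interactions

The action of [6] is

$$S=\int d^Dx\Big[\tfrac12\lambda(-\partial^2+M_+^2)\lambda+\tfrac12\eta(-\partial^2+M_-^2)\eta+g_1(\lambda\eta)^2+g_2(\lambda^4+\eta^4)\Big].\tag{3}$$

With the weight $e^{-S}$ the bubble chain equals $\mathcal F/(1+4g_1\mathcal F)$, so the coupling in the chain formula of [6] corresponds to our $-4g_1$. Attraction means $g_1<0$. The quartic form is then positive if $g_2>|g_1|/2$, which is a reason to keep both couplings.

We fix the direction of the real vector $(g_1,g_2)$ and call its length $g$. Positive constants $C,c$ never depend on $g$.

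We drop bare lines that join a vertex to itself, and we subtract each sunset (three bare lines between two vertices) at zero momentum. Both operations are conjugate mass counterterms.

We also consider the adjoint version of (3). There $\lambda,\eta$ are traceless Hermitian $N\times N$ matrices, a trace is taken, and the couplings are $g_i/N$. At $N=\infty$ exactly the planar diagrams remain [16].

### 2.3 The composite operator

Let $\Gamma(E)$ be the two-point function of $\mathcal O=\lambda\eta$, or of $\mathcal O=\mathrm{tr}(\lambda\eta)/N$. Since $\mathcal O$ is odd in each field, a cut between the two insertions crosses an odd number of lines of each species. Decomposing diagrams along their two-line cuts gives the Bethe-Salpeter equation

$$\Gamma(E)=I_E[f],\qquad f(p)+I_E[K(E;p,\cdot)f]=1,\tag{4}$$

$$I_E[h]=\int_p\tilde G_+(\tfrac k2+p)\,\tilde G_-(\tfrac k2-p)\,h(p).$$

Here $\tilde G_\pm=(p^2+M_\pm^2+\Sigma_\pm)^{-1}$, and $K$ is the amputated kernel with no two-line cut in this channel. Equation (4) also holds in the adjoint model, because the product of two adjoints contains a single singlet.

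Let $\Pi_{ab}$ and $\Pi_{abc}$ be the Fourier transforms of $G_a(x)G_b(x)$ and $G_a(x)G_b(x)G_c(x)$, the latter subtracted. Then

$$K=4g_1-w_t(\Pi_{++}+\Pi_{--})(p-q)-w_u\Pi_{+-}(p+q)+O(g^3),$$

$$\Sigma_\pm=-w_1\Pi_{\pm\pm\pm}-w_2\Pi_{\pm\mp\mp}+O(g^3),\tag{5}$$

with the following Wick weights.

| | $w_t$ | $w_u$ | $w_1$ | $w_2$ |
|---|---|---|---|---|
| scalar | $48g_1g_2$ | $16g_1^2$ | $96g_2^2$ | $8g_1^2$ |
| planar | $8g_1g_2$ | $0$ | $16g_2^2$ | $4g_1^2$ |

In the second row the vertices count $2g_1$ and $4g_2$ per planar drawing. The $u$-exchange has no such drawing, because the species alternate around the mixed vertex. The first row shows that the scalar kernel differs from the bubble kernel even at $g_2=0$.

We treat two cases together:

- **(a)** the scalar model, with *all* diagrams of $\Sigma_\pm$ and $K$ up to an arbitrary order $n_0\ge2$, and with (4) solved exactly;
- **(b)** the adjoint model at $N=\infty$, with no truncation.

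The resummation uses only three properties of the diagram weights. They are real. They are invariant under $\lambda\leftrightarrow\eta$ and under exchange of the incoming and outgoing legs. Their moduli at order $n$ sum to at most $(Cg)^n$.

The last property is trivial in case (a), with $C$ depending on $n_0$. In case (b) it is the exponential bound on planar diagrams [17,18]. Closing the external legs gives a rooted planar map with $e\le2n+2$ edges. There are at most $12^e$ such maps, each with at most $2^e$ assignments of species.

## 3 Full propagator of the composite operator

Fix any $E_1\in(2\mu,4\mu)$. Choose $0<\delta<\mu/10$ such that $\kappa=\mu-4\delta$ obeys $4\kappa>E_1$. Constants may depend on these choices.

### 3.1 Bounds on the irreducible diagrams

We first bound a diagram with $n$ vertices by $C^n$ at complex momenta. For real masses and momenta such bounds are classical [19].

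*Lines.* Put $s(x)=\min(1,|x|)$. The propagators $K_0(M_\pm|x|)/2\pi$ and $e^{-M_\pm|x|}/4\pi|x|$ satisfy

$$|G_\pm(x)|\le Ce^{-(\mu-\delta)|x|}s(x)^{-D/3}.$$

Since $|e^{ipx}-1|\le2(|p||x|)^{1/2}e^{|\mathrm{Im}\,p||x|}$, it follows that $|\Pi_{abc}(p)|\le C|p|^{1/2}$ for $|\mathrm{Im}\,p|\le3\kappa$.

For complex $p$ one has $|\mathrm{Re}\sqrt{-p^2}|\le|\mathrm{Im}\,p|$. A line carrying $j\ge1$ sunsets is therefore analytic for $|\mathrm{Im}\,p|\le\mu-\delta$, and bounded there by $C^j(1+|p|)^{-7/2}$. This is integrable, so in position space the line is bounded by $C^je^{-(\mu-\delta)|x|}$.

In each diagram of $K$, and each diagram of $\Sigma_\pm$ other than the sunset itself, we regard maximal chains of sunsets as single lines. Two vertices are then joined by at most two bare lines.

*External momenta.* Let

$$\mathcal T=\{p:\ |\mathrm{Im}\,p_0|\le\kappa,\ |\mathrm{Im}\,\mathbf p|\le\delta\},$$

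and take $p,q\in\mathcal T$ and $|\mathrm{Re}\,E|\le4\kappa$. The time components give a factor of modulus $\exp\sum_ie_it_i$. Here $t_i$ are the times at which the legs are attached and, up to a common sign, the $e_i$ are $\frac12\mathrm{Re}\,E\pm\mathrm{Im}\,p_0$ and $-\frac12\mathrm{Re}\,E\pm\mathrm{Im}\,q_0$.

Let $L(t)$ be the number of lines crossing time $t$. By parity and irreducibility:

- if $t$ separates one leg from three, then $L\ge3$, while $|e_i|\le3\kappa$;
- if it separates the incoming from the outgoing pair, then $L\ge4$, while $|e_i+e_j|\le4\kappa$;
- if it separates any other two pairs, then $L\ge2$, while $|e_i+e_j|\le2\kappa$.

Writing $x_l$ for the separation along line $l$, we get

$$\sum_ie_it_i=\int dt\sum_{i:\,t_i>t}e_i\le\kappa\int dt\,L(t)\le\kappa\sum_l|x_l|.$$

The spatial components add at most $2\delta\sum_l|x_l|$, so each line retains a factor $e^{-\delta|x_l|}$. The same holds for $\Sigma_\pm$ when $|\mathrm{Im}\,p|\le3\kappa$, with the time axis taken along $\mathrm{Im}\,p$.

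*Short distances.* A set of $j$ vertices spans at most $2j-1$ lines. It spans no bare line if $j=1$ and at most two if $j=2$. In every case it spans at most $\frac52(j-1)$ bare lines.

For given positions, build a spanning tree $T$ by taking the shortest lines first. The lines of length at most $r$ split the vertices into clusters, and a cluster of $j$ vertices contains $j-1$ such lines of $T$. The number of bare lines of length at most $r$ is thus at most $\frac52$ times the corresponding number for $T$. Integrating this inequality with $dr/r$ over $(0,1)$ gives

$$\prod_{l\ \mathrm{bare}}s(x_l)^{-D/3}\le\prod_{l\in T}s(x_l)^{-5D/6}.$$

The function $e^{-\delta|x|}s(x)^{-5D/6}$ is integrable, and there are at most $4^n$ spanning trees. Each diagram is therefore analytic and bounded by $C^n$. Summing with the weights, for small $g$,

$$|K(E;p,q)-4g_1|\le Cg^2\qquad(|\mathrm{Re}\,E|\le4\kappa,\ \ p,q\in\mathcal T),\tag{6}$$

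$$|\Sigma_\pm(p)|\le Cg^2(1+|p|)^{1/2}\qquad(|\mathrm{Im}\,p|\le3\kappa).$$

The self-energy is an even function of $\sqrt{-p^2}$. Rouché's theorem in this variable gives, for $|\mathrm{Im}\,p|\le3\kappa$,

$$\tilde G_\pm(p)=\frac{Z_\pm}{p^2+\tilde M_\pm^2}+T_\pm(p),\qquad |T_\pm|\le\frac{Cg^2}{1+|p|^2}.\tag{7}$$

Here $T_\pm$ is analytic, $Z_\pm=1+O(g^2)$ and $\tilde M_\pm=M_\pm+O(g^2)$. For real couplings the two signs are conjugate, and we write $\tilde M_\pm=\tilde\mu\pm i\tilde\nu$ and $Z_+Z_-=|Z|^2$. A tilde on $\omega_\pm$, $\mathcal F$ or $\rho_D$ means that these pole masses are used.

### 3.2 Propagation of a dressed pair

Let $X$ be the space of bounded continuous functions on $\mathcal T$ that are analytic inside and invariant under $O(D-1)$, with the supremum norm. In (4) we may average $K$ over $O(D-1)$ acting on $\mathbf q$. It then belongs to $X$ in each momentum. Since $\Gamma$ is even, we take $\mathrm{Re}\,E\ge0$.

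For $\mathrm{Re}\,E\le2\mu-2\delta$ both propagators in $I_E$ are square integrable, uniformly in $\mathrm{Im}\,E$. Hence $|I_E[h]|\le C\|h\|$ there.

To continue further, define $P$ by $\mathrm{Re}\,\omega_+(P)=2\kappa+\delta$, and start from $2\mu-4\delta<\mathrm{Re}\,E<2\mu-2\delta$. For $|\mathbf p|>P$ we keep $p_0$ real. For $|\mathbf p|\le P$ we move it to $\mathrm{Im}\,p_0=\kappa$, crossing only the pole $p_0=i(\tilde\omega_+-E/2)$.

The line integrals now extend to $2\mu-4\delta<\mathrm{Re}\,E<4\kappa$, with bound $C\|h\|$, because they stay away from all poles:

- on the real line, both propagators carry imaginary momentum below $2\kappa$, while $\mathrm{Re}\,\omega_\pm>2\kappa+\delta$;
- on the shifted line, $\tilde G_-$ carries less than $\kappa$, and $\tilde G_+$ carries between $2\kappa+2\delta$ and $3\kappa$, while $\mathrm{Re}\,\omega_+\le2\kappa+\delta$.

Throughout this range the crossed pole stays inside $\mathcal T$, and the part of its residue containing $T_-$ is regular. With $W=\tilde\omega_++\tilde\omega_-$, the remaining part is

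$$\int_{|\mathbf p|\le P}\frac{d^{D-1}\mathbf p}{(2\pi)^{D-1}}\;\frac{Z_+Z_-\;h\big(i(\tilde\omega_+-E/2),\mathbf p\big)}{2\tilde\omega_+\,(E-\tilde\omega_++\tilde\omega_-)\,(W-E)}.\tag{8}$$

Only the factor $W-E$ can vanish.

Let $U$ be the $\epsilon$-neighbourhood of $[2\mu,E_1]$. Outside $U$, and for $\mathrm{Re}\,E<E_1$, we have $\|I_E\|\le C$. Equation (4) is then solved by a convergent Neumann series, so **$\Gamma$ is analytic and bounded there**. Nothing so far required real couplings. In this region $\Gamma$ is therefore also analytic in the couplings, and its expansion in $g$ has uniform remainders.

Inside $U$ we use that $W$ is real for real couplings. Both constituents are on shell at the relative momentum $p_E$ given by

$$p_{E,0}=-\frac{2\tilde\mu\tilde\nu}{E},\qquad \mathbf p_E^2=\frac{(E^2-4\tilde\mu^2)(E^2+4\tilde\nu^2)}{4E^2}.\tag{9}$$

For $E\ge2\tilde\mu$ this is a *real Euclidean* momentum. We choose $\epsilon$ so small that, on the $3\epsilon$-neighbourhood of $[2\mu,E_1]$, formula (8) applies and $p_E$ lies inside $\mathcal T$. The value $h(p_E)$ is analytic in $E$ there, because $h$ is even in $\mathbf p$.

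Since $W\,\mathrm{Im}\,\tilde\omega_+=2\tilde\mu\tilde\nu$, the difference

$$h\big(i(\tilde\omega_+-E/2),\mathbf p\big)-h(p_E)$$

vanishes at $E=W(\mathbf p)$. Its quotient by $W-E$ is analytic in $U$ and bounded by $C\|h\|$. The bound is immediate if $|W-E|\ge\epsilon$ and follows from Cauchy's estimate otherwise.

We may thus replace $h$ by $h(p_E)$ in (8), at the cost of a regular term. The same contour shift applied to $|Z|^2\tilde{\mathcal F}$ produces (8) with $h=1$. Therefore

$$I_E[h]=|Z|^2\tilde{\mathcal F}(E)\,h(p_E)+J_E[h],\qquad\|J_E\|\le C,\tag{10}$$

where $J_E$ is analytic in all of $U$, including the cut. By (7), $J_E[1]=O(g^2)$.

### 3.3 Resummation

Define $(\mathcal Lh)(p)=J_E[K(E;p,\cdot)h]$. By (6) and (10) this operator on $X$ has norm $O(g)$. Put

$$v(p)=K(E;p,p_E),\qquad u=(1+\mathcal L)^{-1}1,\qquad z=(1+\mathcal L)^{-1}v .$$

Equation (4) becomes $f=u-|Z|^2\tilde{\mathcal F}f(p_E)\,z$. Evaluating this at $p_E$, and then using (10), gives

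$$f(p_E)=\frac{u(p_E)}{1+|Z|^2\tilde{\mathcal F}\,z(p_E)},\qquad \Gamma=J_E[u]+|Z|^2\tilde{\mathcal F}\,f(p_E)\big(1-J_E[z]\big).$$

The kernel is symmetric in $p$ and $q$, so $J_E[h_1\mathcal Lh_2]=J_E[h_2\mathcal Lh_1]$. It follows that

$$J_E[z]=J_E[z\,(1+\mathcal L)u]=J_E[vu]=1-u(p_E).$$

We obtain the exact counterpart of the bubble formula,

$$\boxed{\ \Gamma(E)=A(E)+\frac{B(E)^2\,\tilde{\mathcal F}(E)}{1+V(E)\,\tilde{\mathcal F}(E)}\ }\tag{11}$$

in which the three functions

$$A=J_E[u],\qquad B=|Z|\,u(p_E)=1+O(g),\qquad V=|Z|^2z(p_E)=4g_1+O(g^2)$$

are analytic in $U$.

They are also real for real $E$. At Euclidean momenta, complex conjugation exchanges the two masses. By the symmetry $\lambda\leftrightarrow\eta$ this amounts to $(p,q)\to(-p,-q)$, or equivalently to $k\to-k$, which is $E\to\bar E$. By analytic continuation,

$$\overline{K(E;p,q)}=K(\bar E;\bar p,\bar q),\qquad\overline{I_E[h]}=I_{\bar E}[h^\dagger],\qquad h^\dagger(p)=\overline{h(\bar p)}.$$

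By (1) and (9), the first term of (10) has the same property as $I_E$. So does $J_E$, and the reality of $A$, $B$ and $V$ follows.

## 4 Results and discussion

### 4.1 The spectrum below the four-particle threshold

The poles of (11) are the zeros of $Y=V+1/\tilde{\mathcal F}$. Let

$$\Lambda(E)=\int\frac{\tilde\rho_D(\tau)\,d\tau}{|\tau-E^2|^2},$$

so that $\mathrm{Im}\,\tilde{\mathcal F}=\Lambda\,\mathrm{Im}\,E^2$. In $U$ we have $|\tilde{\mathcal F}|^2\le C\Lambda$. This follows from the Cauchy-Schwarz inequality on $\tau<25\mu^2$, since the rest of (1) is bounded and $\Lambda\ge c$.

After shrinking $\epsilon$, Cauchy's estimate gives $|V'|\le Cg^2$. As $V$ is real on the axis, $|\mathrm{Im}\,V|\le Cg^2|\mathrm{Im}\,E|$. For small $g$, therefore,

$$\frac{\mathrm{Im}\,Y}{\mathrm{Im}\,E}\le-\frac{2\Lambda\,\mathrm{Re}\,E}{|\tilde{\mathcal F}|^2}+Cg^2\le-c .$$

Thus $Y$ has no complex zeros, and $Y'\le-c$ on the real axis below $2\tilde\mu$. There $Y$ decreases from a positive value at the edge of $U$ to $V(2\tilde\mu)=4g_1+O(g^2)$. It has one simple zero $\mathcal M$ if $g_1<0$, and none if $g_1>0$.

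On the cut, $1+V\tilde{\mathcal F}$ cannot vanish, because $V$ is real and $\mathrm{Im}\,\tilde{\mathcal F}\ne0$. The discontinuity is then read off from (11). For $g_1\neq0$, $\Gamma$ is bounded near the threshold. Removing the pole and the dispersion integral leaves a single-valued function of at most logarithmic growth there, so no singularity remains. We have proved the following.

**Result 1.** *Let $D=2$ or $3$, $2\mu<E_1<4\mu$ and $g_1\ne0$. In cases (a) and (b), for all sufficiently small $g$,*

$$\Gamma(E)=\frac{R}{\mathcal M^2-E^2}+\int_{4\tilde\mu^2}^{E_1^2}\frac{\rho(\tau)\,d\tau}{\tau-E^2}+H(E),\tag{12}$$

*where $H$ is analytic in the whole strip $|\mathrm{Re}\,E|<E_1$ and*

$$\rho(\tau)=\frac{B^2\,\tilde\rho_D(\tau)}{|1+V\tilde{\mathcal F}|^2}\bigg|_{E=\sqrt\tau+i0}>0 .$$

*For $g_1>0$ the pole is absent. For $g_1<0$ its mass is real, $0<\mathcal M<2\tilde\mu$, and its residue $R=-2\mathcal MB(\mathcal M)^2/Y'(\mathcal M)$ is positive.*

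### 4.2 The mass of the bound state

Since $J_E[1]=O(g^2)$, we have $\mathcal Lv=O(g^3)$, and so $V=K(E;p_E,p_E)+O(g^3)$. At threshold $p_E=(-\tilde\nu,\mathbf 0)$, and (5) gives

$$V(2\tilde\mu)=4g_1-2w_t\,\mathrm{Re}\,\Pi_{++}(0)-w_u\,\mathcal F(2i\nu)+O(g^3).$$

In $D=2$ we have $\Pi_{++}(0)=1/(4\pi M^2)$ and $\mathcal F(2i\nu)=1/(4\pi|M|^2)$. With $y^2=4\tilde\mu^2-E^2$, eq. (2) gives

$$\tilde{\mathcal F}=\frac1{4|\tilde M_+|\,y}-\frac1{4\pi|\tilde M_+|^2}+O(y).$$

Solving $\tilde{\mathcal F}=-1/V$ with the scalar weights and $g_1<0$ yields

$$\mathcal M^2=4\tilde\mu^2-\frac{g_1^2}{|M|^2}\Big[1-\frac{12\,m^2g_2}{\pi|M|^4}+O(g^2)\Big].\tag{13}$$

The bubble chain would give $1+2g_1/(\pi|M|^2)$ in the bracket. Its correction term is cancelled by the $u$-exchange.

In $D=3$ we have $\Pi_{++}(0)=1/(8\pi M)$ and $\mathcal F(2i\nu)=\arg M/(8\pi\nu)$. The same equation gives

$$2\tilde\mu-\mathcal M=4\mu\,\exp\Big[\frac{4\pi\mu}{g_1}+\frac{12\mu^2}{|M|^2}\,\frac{g_2}{g_1}+\frac{2\mu}{\nu}\arg M+O(g)\Big].\tag{14}$$

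The chain reproduces only the first term of the exponent. For the GZ propagator ($m=0$) with $g_2=0$, it underestimates the binding energy by the factor $e^{\pi/2}$ as $g\to0$. The coefficients in (13) and (14) are the same for every $n_0\ge2$.

### 4.3 The complex threshold

We now ask whether $E_1$ can exceed $4\mu$. This subsection also covers $D=4$. Put $Q_E(p)=G_+(\frac k2+p)G_-(\frac k2-p)$. By (4) and (5), $\Gamma=\mathcal F-4g_1\mathcal F^2+\Gamma_2+O(g^3)$, with

$$\begin{aligned}\Gamma_2={}&16g_1^2\mathcal F^3+\int_p\!\int_qQ_E(p)Q_E(q)\big[w_t(\Pi_{++}+\Pi_{--})(p-q)+w_u\Pi_{+-}(p+q)\big]\\&+\sum_\pm\int_pQ_E(p)\,\big[G_\pm\,(w_1\Pi_{\pm\pm\pm}+w_2\Pi_{\pm\mp\mp})\big](\tfrac k2\pm p).\end{aligned}\tag{15}$$

We continue (15) horizontally from the Euclidean axis towards

$$E_*=3M+\bar M=4\mu+2i\nu .$$

Fix $\sigma>0$ small compared with $\nu$, and define $r$ by $\mathrm{Re}\,\omega_+(r)=\mu+3\sigma$. We call a term regular if it extends analytically to $|E-E_*|<\sigma$.

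*Contours.* Two poles of $Q_E$ can cross the real $p_0$ axis, namely $\pi_\pm=\pm i(\omega_\pm-E/2)$. Their real parts differ by $\mathrm{Im}\,E\approx2\nu$, so they do not pinch. For $|\mathbf p|\ge r$ we bend the contour around them, staying within $|\mathrm{Im}\,p_0|\le\mu-2\sigma$. For $|\mathbf p|<r$ we keep the real axis and add the two residues, which lie within $|\mathrm{Im}\,p_0|\le\mu+\sigma/2$. A simple residue at $\pi_\pm$ replaces $G_\pm$ by $1/2\omega_\pm$.

The functions $\Pi_{ab}$ and $\Pi_{abc}$ are analytic for imaginary momenta below $2\mu$ and $3\mu$ respectively. Every term that still contains a line integral over $p_0$ or $q_0$ is therefore regular. So is the residue at the double pole in the second line of (15), where $\Pi_{abc}$ is evaluated on the mass shell. Only terms made entirely of simple residues remain.

*Subtractions in $D=4$.* The $\Pi$'s are subtracted locally, which does not change these domains. The contours are real outside a compact set. Write $Q_E=Q^\infty+\Delta_E$, where $Q^\infty$ is $Q_0$ restricted to that exterior region, so that $\Delta_E=O(|p|^{-6})$.

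In the double integral, the $\Delta_E\Delta_E$ term converges and the $Q^\infty Q^\infty$ term is a constant contact term. In the mixed terms, renormalizing $\mathcal O$ replaces $Q^\infty(p)\Pi(p\mp q)$ by $Q^\infty(p)[\Pi(p\mp q)-\Pi(p)]$. These terms then converge, and they are regular because $p$ is real. The exterior part of the second line of (15) converges after one subtraction at $E=0$.

A change of scheme adds a polynomial in $\mathcal F$ and its mass derivatives, which is regular. The residue terms are thus unaffected by renormalization.

*Residue terms.* For $t\ne0$, a product of $n$ propagators at fixed total spatial momentum equals $\int d\Phi_n\,e^{-\Omega_n|t|}$. Here $\Omega_n$ is the sum of the frequencies, and $d\Phi_n$ is the phase-space measure with a factor $1/2\omega$ per line. Hence

$$\Pi(l)=\int_{|\mathbf p_i|<r}d\Phi_n\Big[\frac1{\Omega_n+il_0}+\frac1{\Omega_n-il_0}\Big]+\text{a function analytic for }|\mathrm{Im}\,l_0|<n\mu+3\sigma .$$

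In the residue terms $|\mathrm{Im}\,l_0|\le n\mu+\sigma$, so the last part is regular. A denominator in the first part has small real part only if it is a sum of four frequencies minus $E$. For $\lambda\eta\eta\eta$ this sum is close to $\bar E_*$, and the term is regular. Only the $\lambda\lambda\lambda\eta$ terms remain, and we call their frequency sum $\Omega$.

Their numerators contain the two uncut propagators. These are analytic for $|E-E_*|<\nu$, so we may set $E=\Omega$ in them at the cost of another regular term. Therefore

$$\Gamma_2(E)=\int_{|\mathbf p_i|<r}d\Phi_4\,\frac{\mathcal N(\mathbf p_i)}{\Omega-E}+\text{regular},\tag{16}$$

with $\mathcal N$ continuous. At zero spatial momenta, an uncut $\lambda$ or $\eta$ propagator equals respectively

$$\alpha_+=\frac1{M^2-9M^2}=-\frac1{8M^2},\qquad\alpha_-=\frac1{\bar M^2-(2M+\bar M)^2}=-\frac1{8\mu M}.$$

There are four contributions to $\mathcal N(0)$.

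| Term in (15) | Residues | Contribution |
|---|---|---|
| $\Pi_{+++}$ | $\pi_-$ | $w_1\alpha_+^2$ |
| $\Pi_{-++}$ | $\pi_+$ | $w_2\alpha_-^2$ |
| $\Pi_{++}$ | $(\pi_+,\pi_-)$ and $(\pi_-,\pi_+)$ | $2w_t\alpha_+\alpha_-$ |
| $\Pi_{+-}$ | $(\pi_+,\pi_+)$ | $w_u\alpha_-^2$ |

In the scalar model they add up to a perfect square,

$$\mathcal N(0)=24\,(g_1\alpha_-+2g_2\alpha_+)^2=\frac3{8M^2}\Big(\frac{g_1}\mu+\frac{2g_2}M\Big)^2 .\tag{17}$$

The planar value is one sixth of this. As a check, (17) is $1/3!$ times the square of the tree amplitude $24g_2\alpha_++12g_1\alpha_-$ for $\mathcal O\to\lambda\lambda\lambda\eta$. Since $M$ is not real, (17) vanishes for real couplings only at $g_1=g_2=0$.

*The singularity.* Put $\varrho=\sigma/4$ and $E_c=E_*-\varrho$, and let $a_j[\cdot]$ denote Taylor coefficients at $E_c$. The regular part of (16) contributes $O(g^2(2\varrho)^{-j})$. The integral contributes $\int d\Phi_4\,\mathcal N\,(\Omega-E_c)^{-j-1}$, where

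$$\Omega-E_c=\varrho+\sum_{i=1}^3\frac{\mathbf p_i^2}{2M}+\frac{\mathbf p_4^2}{2\bar M}+O(\mathbf p^4),\qquad\mathrm{Re}(\Omega-E_c)\ge\varrho+c\sum_i\mathbf p_i^2 .$$

Rescale the $3(D-1)$ independent momentum components by $j^{-1/2}$. Dominated convergence leaves a Gaussian integral whose quadratic form has positive definite real part, and such an integral is nonzero. By (17), for large $j$,

$$c\,g^2\le\varrho^{\,j}j^{3(D-1)/2}\,\big|a_j[\Gamma_2]\big|\le C\,g^2 .\tag{18}$$

The radius of convergence is thus exactly $\varrho$. Since $\mathrm{Re}\,\Omega\ge4\mu$, the only point of that circle at which (16) can be singular is $E_*$.

**Result 2.** *In $D=2,3,4$, for every real $(g_1,g_2)\neq0$, the complete second-order correlator is singular on the physical sheet at $k^2=-(3M+\bar M)^2$ and at the conjugate point. This holds in both the scalar and the planar model.*

A phase rotation of the two fields turns the model of [7,8] into (3) with $g_2=0$. Its KL representation therefore fails at the first order at which the chain is incomplete.

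### 4.4 Absence of a global spectral representation

A singularity at fixed order might in principle disappear after resummation. We now exclude this in $D=2,3$.

Suppose that, at some small $g$, $\Gamma=\int_0^\infty d\varsigma(\tau)/(\tau-E^2)$ with a positive measure $\varsigma$. Fix $k_1>0$. On compact subsets of $\mathrm{Im}\,E>0$ we have $|\tau-E^2|\ge c(\tau+k_1^2)$, and hence

$$|\Gamma(E)|\le C\,\Gamma(ik_1)\le C'.\tag{19}$$

The Taylor coefficients of $\Gamma$ at $E_c$ are then $O((2\varrho)^{-j})$, as are those of $\mathcal F$ and $\mathcal F^2$.

The smaller disc $|E-E_c|\le2^{-1/6}\varrho$ lies in $\mathrm{Re}\,E<4\mu$. On it, Section 3.2 gives

$$\Gamma=\mathcal F-4g_1\mathcal F^2+\Gamma_2+O(g^3).\tag{20}$$

Comparing Taylor coefficients and using (18),

$$g^2j^{-3(D-1)/2}\le C\,\big(2^{-j}+g^3\,2^{j/6}\big).$$

Take $j=\lceil3\log_2(1/g)\rceil$. The right side is $O(g^{5/2})$, while the left side is at least $c\,g^2/|\ln g|^3$. This is a contradiction for every sufficiently small $g$.

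The argument extends to the untruncated scalar model, however it is constructed. Let $\hat\Gamma$ be a family of correlators whose asymptotic expansion in $g$, uniformly on a Euclidean segment $E\in i[k_1,k_2]$, is the perturbation series of (3). On that segment $\hat\Gamma$ differs from the solution $\Gamma$ of case (a) by $O(g^{n_0+1})$.

Suppose $\hat\Gamma$ has a KL representation. Choose a domain with compact closure in $\{\mathrm{Im}\,E>0,\ |\mathrm{Re}\,E|<4\mu\}$ that contains the segment and the smaller disc. By (19) and Section 3.2, $\hat\Gamma-\Gamma$ is bounded there.

The two-constants theorem [20] states that a bounded analytic function of size $\varepsilon$ on a segment is $O(\varepsilon^\beta)$ on any compact subset of its domain. The exponent $\beta>0$ depends only on the geometry. Choosing $n_0$ with $\beta(n_0+1)\ge3$ gives (20) for $\hat\Gamma$, and the same contradiction follows.

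**Result 3.** *In $D=2,3$, for every sufficiently small $g>0$, the correlator has no Källén-Lehmann representation. This holds in cases (a) and (b), and for any nonperturbative definition of (3) to which perturbation theory is asymptotic in the above sense.*

## 5 Conclusions

The real pole found in [6] does not depend on the bubble approximation. At weak coupling in $D=2,3$, all other diagrams are absorbed into the pole masses and the three real analytic functions of (11). Below the four-particle threshold the correlator has the spectrum of an ordinary theory: a positive continuum and, for attraction, one bound state with positive residue.

The global KL representation does depend on that approximation. The vertex that binds a $\lambda\eta$ pair also creates $\lambda\lambda$ pairs, and by (17) the self-interaction cannot cancel the resulting complex threshold. Pairing the fields inside the operator is therefore not enough. A physical spectrum at all energies needs a mechanism that removes unbalanced states, such as the projection proposed in [11].

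Three limitations remain. Results 1 and 3 concern weak coupling. Result 1 involves no truncation in the planar theory, but in the scalar model its range of couplings depends on $n_0$; removing that dependence would require nonperturbative versions of (6) and (7), as in [13]. In $D=4$ we have proved only Result 2, and the fate of the strongly coupled pole found there is open.
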